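\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm,cite}

\makeatletter
\renewcommand{\@seccntformat}[1]{{\csname the#1\endcsname}.\hspace{.5em}}
\makeatother

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\ii}{\mathrm{i}}
\let\le\leqslant
\let\ge\geqslant

\begin{document}

\begin{center}
{\large\bf Dwork-type $q$-supercongruences to all orders\\ and their exact modulus}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 0.7cm \noindent{\bf Abstract.}
Guo proved $q$-analogues, modulo $[n^r]\prod_{j=1}^r\Phi_{n^j}(q)^2$, of the (C.3) and (J.3) supercongruences of Swisher. We extend them to sums of every length and to arbitrarily high powers of cyclotomic polynomials. For the $q$-analogue of (C.3) we determine every cyclotomic factor of the difference of the two sides, with its multiplicity. For fixed $n$, the resulting optimal modulus has degree of order $n^{2r}$ rather than $n^r$. For $q=1$ we express the differences exactly by $p$-adic power series whose constant terms are multiples of $\zeta_p(3)$. This refines (C.3) and (J.3) to the modulus $p^{5r}$ and confirms a conjecture of Z.-W. Sun. The proofs rest on a difference equation in the parameter of the ``creative microscoping'' method.

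\section{Introduction}
Put $a_k=(\frac12)_k/k!=\binom{2k}{k}/4^k$, and let $p>3$ be a prime. Van Hamme's list \cite{Hamme} of $p$-adic analogues of Ramanujan-type series has two entries, (C.2) and (J.2), which Long \cite{Long} established in the form
$$
\sum_{k=0}^{(p-1)/2}(4k+1)a_k^4\equiv p,\qquad
\sum_{k=0}^{(p-1)/2}(6k+1)\frac{a_k^3}{4^k}\equiv(-1)^{(p-1)/2}p\pmod{p^4}.
$$
We treat the two sums together, labelling them by $\kappa=1$ and $\kappa=2$. Accordingly, $u_k$ means $a_k^4$ or $a_k^3/4^k$, and $\chi(n)=(-1)^{(\kappa-1)(n-1)/2}$ for odd $n$. As usual, $(a;q)_k=\prod_{j=0}^{k-1}(1-aq^j)$, $[n]=(1-q^n)/(1-q)$, and $\Phi_n(q)$ is the $n$-th cyclotomic polynomial. A rational function is congruent to $0$ modulo a polynomial if the polynomial divides its reduced numerator. The $q$-analogues of the two sums are
$$
S_M(q)=\begin{cases}
\displaystyle\sum_{k=0}^{M-1}[4k+1]\frac{(q;q^2)_k^4}{(q^2;q^2)_k^4},&\text{if $\kappa=1$,}\\[14pt]
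\displaystyle\sum_{k=0}^{M-1}q^{k^2}[6k+1]\frac{(q;q^2)_k^2(q^2;q^4)_k}{(q^4;q^4)_k^3},&\text{if $\kappa=2$.}
\end{cases}
$$

Long's congruences have been refined in two ways. First, with $B_{p-3}$ a Bernoulli number,
\begin{equation}
S_{(p+1)/2}(1)\equiv\chi(p)\Bigl(p+\frac{7}{6\kappa^2}p^4B_{p-3}\Bigr)\pmod{p^5}. \label{eq:bern}
\end{equation}
This is due to Wang and Hu \cite{WH} for $\kappa=1$, and to Mao and Sun \cite{MS} for $\kappa=2$. For $\kappa=1$ one also has $S_p(1)\equiv S_{(p+1)/2}(1)\pmod{p^5}$ by \cite{Guo4}. Second, for odd $m>1$,
\begin{equation}
S_{(m+1)/2}(q)\equiv\chi(m)q^{(1-m)/2}\Bigl([m]+\frac{(m^2-1)(1-q)^2}{24}[m]^3\Bigr)\pmod{\Phi_m(q)^4}, \label{eq:gw}
\end{equation}
by Guo and Wang \cite{GW} for $\kappa=1$, and by Guo \cite{Guo4} for $\kappa=2$.

In 2015, Swisher \cite[(C.3), (J.3)]{Swisher} conjectured the Dwork-type supercongruences
\begin{equation}
S_{(p^r+1)/2}(1)\equiv\chi(p)\,p\,S_{(p^{r-1}+1)/2}(1)\pmod{p^{4r}}. \label{eq:sw}
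\end{equation}
To state their $q$-analogues, fix an odd integer $n>1$ and $d\in\{1,2\}$. Put $M^*=nM$ if $d=1$, and $M^*=nM-(n-1)/2$ if $d=2$, and let
$$
D_M(q)=S_{M^*}(q)-\chi(n)q^{(1-n)/2}[n]S_M(q^n).
$$
Guo \cite[Theorems 1.1 and 1.2]{Guo} proved that
\begin{equation}
D_M(q)\equiv0\pmod{[n^r]\prod_{j=1}^r\Phi_{n^j}(q)^2}\qquad\text{for } M=\frac{n^{r-1}-1}{d}+1, \label{eq:guo}
\end{equation}
which gives \eqref{eq:sw} modulo $p^{3r}$. His tool was the creative microscoping method of Guo and Zudilin \cite{GZ1}. Many congruences of the same shape have since been found; see \cite{GZ2,WW}.

Our purpose is to extend \eqref{eq:guo} to all orders and to find its true modulus. Let $I(M)$ be the set of odd $m\ge1$ such that $M$ is congruent modulo $m$ to one of $0,-1,\ldots,-(m-1)/2$. This finite set contains the odd divisors of $M$ and of $2M-1$, as well as every odd integer in $[M,2M-1]$. For $\kappa=1$ and $\kappa=2$ respectively, put
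$$
U_M(q)=\frac{(q;q^2)_M^4}{(q^2;q^2)_{M-1}^4},\qquad
U_M(q)=q^{M^2}\frac{(q;q^2)_M^2(q^2;q^4)_M}{(q^4;q^4)_{M-1}^3}.
$$

\begin{thm}\label{thm:all}
Let $M,K\ge1$ and $s\ge0$. Then, modulo
$$
\prod_{m\in I(M),\ m\mid K}\Phi_{nm}(q)^{3+\lfloor 2s/(\kappa+1)\rfloor},
$$
we have
\begin{equation}
\sum_{i=0}^s(-1)^i\binom si\frac{U_M(q^n)}{U_{M+iK}(q^n)}D_{M+iK}(q)\equiv0. \label{eq:all}
\end{equation}
\end{thm}

Take $M$ as in \eqref{eq:guo} and $K=n^{r-1}$. Each of $\Phi_n(q),\ldots,\Phi_{n^r}(q)$ then occurs with exponent $s+3$ if $\kappa=1$, and $\lfloor 2s/3\rfloor+3$ if $\kappa=2$. The cubes in \eqref{eq:guo} are the case $s=0$.

\begin{thm}\label{thm:exact}
Let $M\ge1$. Write $m'=m/\gcd(m,n)$ and
$$
\Omega_M(q)=\prod_{\substack{m\in I(M^*),\ m>1\\ m'\in I(M)}}\Phi_m(q)\prod_{m\in I(M)}\Phi_{nm}(q)^2 .
$$
Then $D_M(q)\equiv0\pmod{\Omega_M(q)}$. If $\kappa=1$, this modulus is optimal: no cyclotomic polynomial divides the reduced numerator of $D_M(q)/\Omega_M(q)$.
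\end{thm}

The modulus in \eqref{eq:guo} divides $\Omega_M(q)$ and has degree less than $3n^r$. For fixed $n$, the degree of $\Omega_M(q)$ has order $M^2$, that is, $n^{2r}$.

For $q=1$ we need the Kubota--Leopoldt value $\zeta_p(3)=L_p(3,\omega^{-2})$. By \cite[Chapter~5]{Wa},
\begin{equation}
\zeta_p(3)=\lim\frac1{2Y}\sum_{0<j<Y,\ p\nmid j}\frac1{j^2},\qquad \zeta_p(3)\equiv\frac{B_{p-3}}3\pmod p, \label{eq:zeta}
\end{equation}
where the positive integer $Y$ tends to $0$ in $\mathbb Z_p$. We write $\mathbb Z_p\langle X\rangle$ for the ring of power series over $\mathbb Z_p$ whose coefficients tend to $0$, and we put
$$
\beta_L=(2L-1)^4u_{L-1}.
$$

\begin{thm}\label{thm:padic}
Let $n=p>3$ be a prime and let $(\kappa,d)\ne(2,1)$. There is a series $\Gamma\in\mathbb Z_p\langle X\rangle$ such that, for every $L\ge1$ and $X=2L+1-d$,
\begin{equation}
S_{L^*}(1)-\chi(p)\,p\,S_L(1)=\chi(p)\,p^4\beta_L\Bigl(\frac{7}{2\kappa^2}\zeta_p(3)+pX\,\Gamma(X)\Bigr). \label{eq:padic}
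\end{equation}
\end{thm}

In particular, the left-hand side of \eqref{eq:sw} minus its right-hand side is congruent to
$$
\chi(p)\frac{7}{2\kappa^2}\zeta_p(3)\,u_{(p^{r-1}-1)/2}\,p^{4r}\pmod{p^{5r}}.
$$
Here $u_{(p^{r-1}-1)/2}$ is a $p$-adic unit. So \eqref{eq:sw} holds, and for each $r$ its exponent $4r$ is exact if and only if $p\nmid7B_{p-3}$. For $\kappa=d=2$, dividing \eqref{eq:padic} by $p^4\beta_L$ and reducing modulo $p$ gives a conjecture of Z.-W. Sun recorded in \cite{MS}. The case $(\kappa,d)=(2,1)$ must be left out: there Mao and Wen \cite{MW} showed that $S_p(1)\equiv\chi(p)p-p^3E_{p-3}\pmod{p^4}$, with $E_{p-3}$ an Euler number.

Guillera \cite{Gu1,Gu2} predicted $p$-adic expansions of this kind for Ramanujan-type series on heuristic grounds. He also suggested eliminating their coefficients between sums of several lengths, and \eqref{eq:all} is a $q$-version of that idea.

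Theorems \ref{thm:all}, \ref{thm:exact} and \ref{thm:padic} are proved in Sections 2, 3 and 4. We start from the parametric sums used in \cite{GZ1,Guo} and derive a difference equation in the parameter, of the kind familiar from the WZ method \cite{WZ}. We then solve it by polynomial reduction (compare \cite{HMZ}), carried out in a complete field. Section 5 lists what remains open.

\section{Proof of Theorem \ref{thm:all}}
Write $q=v^2$, $\{x\}=v^x-v^{-x}$ and $z=(w-w^{-1})^2$. Define
\begin{gather*}
\alpha_k=\prod_{j=1}^k\biggl(\frac{\{\kappa(2j-1)\}}{\{2\kappa j\}}\biggr)^{3-\kappa},\qquad
\tau_k(v,z)=\{(2\kappa+2)k+1\}\,\alpha_k\prod_{j=1}^k\frac{\{2j-1\}^2-z}{\{2\kappa j\}^2-z},\\
\sigma_M(v,z)=\sum_{k=0}^{M-1}\tau_k(v,z),\qquad F_M(w)=\frac{\sigma_M(v,z)}{w-w^{-1}}.
\end{gather*}
We omit the argument $z$ when it is $0$. Then $\sigma_M(v)=\{1\}S_M(q)$, and
\begin{equation}
\{1\}D_M(q)=\sigma_{M^*}(v)-\chi(n)\sigma_M(v^n). \label{eq:D}
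\end{equation}
For $a=w^2$ we have $(1-aq^j)(1-q^j/a)=q^j(\{j\}^2-z)$. The terminating summations in \cite[Lemmas 2.2 and 3.1]{Guo} therefore read as follows.

\begin{lem}\label{lem:term}
If $y$ is odd and $1\le y\le 2M-1$, then $F_M(v^y)=\chi(y)$.
\end{lem}

\begin{lem}\label{lem:G}
Let $G_M(w)=F_M(v^\kappa w)-F_M(v^{-\kappa}w)$. Then
\begin{equation}
G_M(w)=c_M\,(w+w^{-1})\frac{\prod_{j=1}^{M-1}(\{2j+1-\kappa\}^2-z)}{\prod_{j=1}^{M}(\{\kappa(2j-1)\}^2-z)}, \label{eq:G}
\end{equation}
where
$$
c_M=\{2M-1\}^{\kappa-1}\Biggl(\frac{\prod_{j=1}^M\{\kappa(2j-1)\}}{\prod_{j=1}^{M-1}\{2\kappa j\}}\Biggr)^{3-\kappa}.
$$
\end{lem}
\begin{proof}
The function $F_M$ changes sign under both $w\mapsto-w$ and $w\mapsto1/w$. Hence $G_M(\pm\ii)=0$, and $G_M(w)/(w+w^{-1})$ is a rational function of $z$. The poles of $F_M$ are simple and lie among the points $\pm v^{2\kappa j}$ with $|j|<M$, which gives the denominator in \eqref{eq:G}. By Lemma \ref{lem:term} and $F_M(v^{-1})=-1$, the function $G_M$ vanishes at $v^{2j+1-\kappa}$ for $1\le j<M$. Finally, $wG_M(w)\to-\{\kappa\}\sigma_M(v,\infty)$ as $w\to\infty$. Thus \eqref{eq:G} holds with
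$c_M=\{\kappa\}\sum_{k<M}\{(2\kappa+2)k+1\}\alpha_k$. This sum telescopes to the stated value, because
\begin{align*}
\{1\}\{4k+1\}&=\{2k+1\}^2-\{2k\}^2,\\
\{2\}\{6k+1\}&=\{2k+1\}\{4k+2\}-\{2k-1\}\{4k\}.\qedhere
\end{align*}
\end{proof}

With $J=2M-1$, it follows from \eqref{eq:G} that
\begin{equation}
\frac{G_M(v^{x+2\kappa})}{G_M(v^x)}=\frac{v^{x+2\kappa}+v^{-x-2\kappa}}{v^x+v^{-x}}\times
\begin{cases}
\dfrac{\{x\}\{x+J+1\}\{x-J\}}{\{x+2\}\{x+1-J\}\{x+2+J\}},&\kappa=1,\\[12pt]
\dfrac{\{x+J\}\{x+J+2\}\{x-2J\}}{\{x+4-J\}\{x+2-J\}\{x+4+2J\}},&\kappa=2.
\end{cases} \label{eq:ratio}
\end{equation}

From now on, $N=2L-1$ and $\delta=(\kappa+1)/2$. Let $f_L(y)$ and $g_L(t)$ be the limits of $F_L(v^y)$ and $G_L(v^t)$ as $v\to1$. Then $f_L$ is odd, $f_L(1)=1$, and the residue of $f_L$ at $0$ is $S_L(1)$. Moreover,
$$
f_L(t+\kappa)-f_L(t-\kappa)=g_L(t)=2\kappa N^2a_{L-1}^{3-\kappa}\,\frac{\prod_{j=1}^{L-1}((2j+1-\kappa)^2-t^2)}{\prod_{j=1}^{L}(\kappa^2(2j-1)^2-t^2)}.
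$$
The odd function
$$
b_L(y)=\frac{N^2a_{L-1}^{3-\kappa}}{y}\,\frac{\prod_{j=1}^{L}((2j-1)^2-y^2)}{\prod_{j=1}^{L-1}((2\kappa j)^2-y^2)}
$$
vanishes at $1$ and has residue $\beta_L$ at $0$. Cancelling linear factors, we find $b_L(t+\kappa)=A(t)g_L(t)$, where
$$
A(t)=\begin{cases}\frac12\,t(t+N+1)(t-N),&\text{if $\kappa=1$,}\\[3pt]
\frac14(t+N)(t+N+2)(t-2N),&\text{if $\kappa=2$.}\end{cases}
$$
Put $(\mathcal LH)(t)=A(t)H(t+\kappa)+A(-t)H(t-\kappa)$. Then
\begin{equation}
(b_LH)(t+\kappa)-(b_LH)(t-\kappa)=g_L(t)\,(\mathcal LH)(t). \label{eq:L}
\end{equation}

Give $N$ weight $1$ and $t$ weight $\delta$. The even part of $A$ has weight at most $2\delta$, and its odd part has weight at most $3\delta$. Since $2\kappa A(t)=t^3+\kappa t^2+\cdots$, we get
$$
\mathcal Ly^{2j-2}=(2j-1)t^{2j}+\sum_{i<j}e_{ij}(N)t^{2i},\qquad e_{ij}\in\mathbb Z[\tfrac12][N],\quad \deg e_{ij}\le2\delta(j-i).
$$
Solving this triangular system gives polynomials $H_j\in\mathbb Q[N,y^2]$ and $\gamma_j\in\mathbb Q[N]$ with
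\begin{equation}
\mathcal LH_j=t^{2j}-\gamma_j,\qquad H_0=0,\quad\gamma_0=1,\quad H_1=1. \label{eq:Hj}
\end{equation}
By induction, $(2j-1)!!\,H_j$ and $(2j-1)!!\,\gamma_j$ have coefficients in $\mathbb Z[\frac12]$, and the value of $H_j$ at $y=0$ satisfies
\begin{equation}
\deg_N H_j(0)\le2\delta(j-1)\qquad(j\ge1). \label{eq:deg}
\end{equation}

\begin{lem}\label{lem:solve}
Let $\mathbb K$ be a complete non-archimedean field of characteristic $0$ with $|2|=1$, and fix $L\ge1$. Let $\Psi(y)$ be a quotient of two power series over $\mathbb K$ whose coefficients tend to $0$. Suppose that $\Psi$ is odd and that
$$
\Psi(t+\kappa)-\Psi(t-\kappa)=g_L(t)\sum_{j\ge0}W_jt^{2j},\qquad\text{where } \frac{W_j}{(2j-1)!!}\to0.
$$
Put $H=\sum_jW_jH_j$ and $\gamma=\sum_jW_j\gamma_j$. Then $\Psi=\gamma f_L+b_LH$. In particular, $\Psi(1)=\gamma$, and the residue of $\Psi$ at $0$ is $\gamma S_L(1)+\beta_LH(0)$.
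\end{lem}
\begin{proof}
Both series converge, and $H$ is an even power series whose coefficients tend to $0$. By \eqref{eq:L} and \eqref{eq:Hj}, the function $\Psi-\gamma f_L-b_LH$ has period $2\kappa$. A nonzero power series whose coefficients tend to $0$ has finitely many zeros in $\mathbb Z$, by Strassman's theorem. So this periodic function is constant, and being odd it is zero.
\end{proof}

Let $\xi$ be a primitive $m$-th root of unity, where $m\ge1$ is odd. Let $\mathcal S$ be the ring of formal series $\sum_{j,k\ge0}P_{jk}(N)h^jT^k$ with $P_{jk}\in\mathbb Q(\xi)[N]$ and $\deg P_{jk}\le\delta j$. Let $\mathcal S_0$ consist of the series free of $T$. We view $\mathcal R=\mathbb Q(\xi)[[h,Z,T]]$ as a subring of $\mathcal S$ through $Z=hN$. A quantity is said to lie in one of these rings if a single element gives it for all odd $N\ge1$, with $T=ht$.

The integers $M\ge1$ with $m\in I(M)$ are exactly those of the form
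\begin{equation}
M=(mN+1)/2+\rho,\qquad 0\le\rho\le(m-1)/2, \label{eq:M}
\end{equation}
and then $L=\lceil M/m\rceil$. The following expansion is the basis of Theorems \ref{thm:all} and \ref{thm:exact}.

\begin{thm}\label{thm:exp}
Fix $m$, $\xi$ and $\rho$, and let $v=\xi e^{h/2}$. There are polynomials $P_j\in\mathbb Q(\xi)[N]$ with $\deg P_j\le\delta j+\kappa-1$ such that, for all $M$ in \eqref{eq:M},
\begin{equation}
\sigma_M(v)=\chi(m)\,mh\,S_L(1)+N^{1-\kappa}\beta_L\,h^3\sum_{j\ge0}P_j(N)h^j. \label{eq:exp}
\end{equation}
If $\kappa=1$ or $\rho=0$, then $P_0=\chi(m)m^5N^{\kappa-1}/24$. Moreover, $U_M(q)$ equals $N^{1-\kappa}\beta_Lh^{5-\kappa}$ times a unit of $\mathcal S_0$.
\end{thm}
\begin{proof}
We interpret $v^{mt}$ as $e^{mht/2}$. Let $\lambda$ be a nonzero integral linear form in $N$ and $t$. Then $\{m\lambda+i\}$ is a unit of $\mathcal R$ if $m\nmid i$, and is $(m\lambda+i)h$ times a unit if $m\mid i$. Let $i$ run over a complete residue system modulo $m$ that contains $mi_0$. The identity $\prod_i(\xi^ix-\xi^{-i}x^{-1})=x^m-x^{-m}$ gives
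\begin{equation}
\frac{\prod_i\{m\lambda+i\}}{(\lambda+i_0)h}\equiv\psi(\lambda h)\pmod{h\mathcal R},\qquad \psi(x)=\frac{2\sinh(m^2x/2)}{x}. \label{eq:block}
\end{equation}

Assume first that $\rho=0$, so that $2M-1=mN$. Put $Y_N=G_M(v^{mt})/g_L(t)$. For $N=1$, the only non-unit factors in \eqref{eq:G} make up $\{m\}^{\kappa-1}\{\kappa m\}^{3-\kappa}/(\{\kappa m\}^2-z)$. Since $g_1(t)=2\kappa/(\kappa^2-t^2)$, we see that $Y_1$ is a unit of $\mathcal R$.

Replacing $N$ by $N+2$ adds $m$ factors to each of the products in \eqref{eq:G} and in $c_M$. Split $\{x\}^2-z$ as $\{x+mt\}\{x-mt\}$. The new factors then form blocks as in \eqref{eq:block}, equally many in the numerator and the denominator. The corresponding forms $\lambda+i_0$ are precisely the new factors of the same products at $v\to1$, when $L$ is replaced by $L+1$. The blocks coming from $c_M$ all have $\lambda=\kappa N$ and cancel modulo $h\mathcal R$. Also $N\{m(N+2)\}/((N+2)\{mN\})\equiv1$. Hence $Y_{N+2}/Y_N$ lies in $\mathcal R$, and
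\begin{equation}
\frac{Y_{N+2}}{Y_N}\equiv\frac{\psi(Z+T)\psi(Z-T)}{\psi(\kappa Z+T)\psi(\kappa Z-T)}\pmod{h\mathcal R}. \label{eq:Y}
\end{equation}
The right-hand side is $1$ if $\kappa=1$. If $\kappa=2$, it is even in $Z$ and equals $1$ at $Z=0$. So each monomial $h^aZ^bT^c$ of $\log(Y_{N+2}/Y_N)$ has $a\ge1$, or else $\kappa=2$ and $b\ge2$. Summing it over $1,3,\ldots,N-2$ yields $h^{a+b}T^c$ times a polynomial in $N$ of degree $b+1\le\delta(a+b)$. Exponentiating, we conclude that $Y_N$ is a unit of $\mathcal S$.

Take $x=mt+2\kappa i$ in \eqref{eq:ratio}, where $0\le i\le(m-3)/2$. All the denominators are units of $\mathcal R$. Since $G_M(1/w)=G_M(w)$, it follows that
$$
W(t)=\sum_{|i|\le(m-1)/2}\frac{G_M(v^{mt+2\kappa i})}{g_L(t)}
$$
lies in $\mathcal S$ and is even in $t$. Thus $W(t)=\sum_jW_jt^{2j}$ with $W_j\in h^{2j}\mathcal S_0$.

Now let $\Psi(y)=F_M(e^{mhy/2})$. By telescoping, $\Psi(t+\kappa)-\Psi(t-\kappa)=g_L(t)W(t)$. By Lemma \ref{lem:term}, $\Psi(1)=\chi(m)$, and the residue of $\Psi$ at $0$ is $\sigma_M(v)/(mh)$. Lemma \ref{lem:solve} with $\mathbb K=\mathbb Q(\xi)((h))$ therefore gives
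\begin{equation}
\sigma_M(v)=\chi(m)\,mh\,S_L(1)+mh\,\beta_L\sum_{j\ge1}W_jH_j(0). \label{eq:explicit}
\end{equation}
By \eqref{eq:deg}, the last sum lies in $h^2\mathcal S_0$. This proves \eqref{eq:exp} for $\rho=0$, with $P_0$ a constant multiple of $N^{\kappa-1}$. The constant is found at $N=1$, where \eqref{eq:gw} gives $\sigma_M(v)=\chi(m)(mh+m^5h^3/24)+O(h^4)$. For $m=1$ this last formula is obvious.

Next, we have
$$
U_M(q)=(-1)^{\kappa-1}q^{(\kappa+1)M}\frac{\prod_{j=1}^M\{2j-1\}^2\{\kappa(2j-1)\}^{3-\kappa}}{\prod_{j=1}^{M-1}\{2\kappa j\}^{5-\kappa}}.
$$
If $\{x\}$ is replaced by $x$ and $M$ by $L$, the fraction becomes $\kappa N^{1-\kappa}\beta_L$. The block argument applies again and leads to the right-hand side of \eqref{eq:Y} with $T=0$. This proves the assertion on $U_M(q)$ for $\rho=0$.

Finally, let $k=(mN+1)/2+i$ with $0\le i<(m-1)/2$. Then $m$ divides neither $2k$ nor $2k+1$. Hence $U_{k+1}(q)/U_k(q)$ is a unit of $\mathcal R$, and
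$$
\tau_k(v)=\frac{\{1\}[(2\kappa+2)k+1]}{(1-q^{2\kappa k})^{5-\kappa}}\,U_k(q)\in N^{1-\kappa}\beta_Lh^{5-\kappa}\mathcal S_0 .
$$
Adding $\rho$ such terms gives the general case. For $\kappa=1$ they do not change $P_0$.
\end{proof}

Writing $M=mL-u$ with $0\le u<m$, one checks at once that, for odd $m$,
\begin{equation}
m\in I(M)\iff nm\in I(M^*),\qquad \lceil M/m\rceil=\lceil M^*/(nm)\rceil. \label{eq:star}
\end{equation}

\begin{proof}[Proof of Theorem {\rm\ref{thm:all}}]
Let $m\in I(M)$ divide $K$, and let $v=\xi e^{h/2}$, where $\xi$ now has order $nm$. By \eqref{eq:star}, Theorem \ref{thm:exp} applies to both terms of \eqref{eq:D} with the same $L$. The two multiples of $S_L(1)$ are equal to $\chi(nm)\,nmh\,S_L(1)$, and so they cancel. Consequently,
$$
\frac{D_M(q)}{U_M(q^n)}=h^{\kappa-2}\sum_{j\ge0}Q_j(N)h^j,\qquad\deg Q_j\le\delta j+\kappa-1,
$$
where the polynomials $Q_j$ depend on $M$ only modulo $m$. Replacing $M$ by $M+iK$ replaces $N$ by $N+2iK/m$. The $s$-th difference annihilates $Q_j$ when $\delta j+\kappa-1<s$, that is, when $j<\lfloor2s/(\kappa+1)\rfloor$. Since $U_M(q^n)$ has order $5-\kappa$ in $h$, the left-hand side of \eqref{eq:all} vanishes at $q=\xi^2$ to the required order.
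\end{proof}

\section{Proof of Theorem \ref{thm:exact}}
Theorem \ref{thm:exp} deals with the roots of unity at which both terms of \eqref{eq:D} vanish. At all other roots of unity we must exclude an accidental cancellation. We do this with two lemmas, in which $\kappa=1$.

\begin{lem}\label{lem:max}
Let $m>1$ be odd and let $1\le u\le(m-1)/2$. As $\xi$ runs over the primitive $m$-th roots of unity, $\sigma_u(\xi)$ is nonzero, and $|\sigma_u(\xi)|$ is maximal exactly when $\xi^2=-e^{\pm\pi\ii/m}$.
\end{lem}
\begin{proof}
At $v=\xi$ we have $\{m-j\}=-\{j\}$, whence $\tau_{(m-1)/2-k}=-\tau_k$ and $\sigma_u=\sigma_{(m+1)/2-u}$. So we may assume that $u\le(m+1)/4$. Then $m\ge4k+3$ for every $k<u$.

Put $\phi=\pi/m$ and $q=\xi^2=e^{2\ii\theta}$, and define $l$ by $q^2=e^{\pm2\ii l\phi}$ and $1\le l<m/2$. The case $l=1$ is $q=-e^{\pm\ii\phi}$, and the case $l=2$ is $q=e^{\pm2\ii\phi}$. Let $x_j=|1-q^j|$. Then
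$$
|\tau_k(\xi)|=x_{4k+1}\frac{P^4}{Q^4},\qquad\text{where } P=\prod_{j=1}^kx_{2j-1},\quad Q=\prod_{j=1}^kx_{2j}.
$$
Let $P_1$ and $Q_1$ be the values of $P$ and $Q$ for $l=1$. In that case the terms $\tau_k(\xi)$ with $k<u$ equal $2\cos((4k+1)\phi/2)P_1^4/Q_1^4>0$, up to a common factor $\pm\ii$. Thus $\sigma_u(\xi)\ne0$ for $l=1$, and hence for every conjugate. Also $|\tau_0(\xi)|=x_1$ is largest exactly for $l=1$. As $x_{4k+1}\le2$, it suffices to prove that
\begin{equation}
(P_1/P)^4(Q/Q_1)^4\cos((4k+1)\phi/2)>1\qquad\text{for $l\ge2$ and $1\le k<u$}. \label{eq:gain}
\end{equation}

The numbers $x_j$ with $1\le j<m/2$ are a permutation of the numbers $2\sin j\phi$. For $l=1$, the factors of $P$ are the $k$ largest of them, and the factors of $Q$ are the $k$ smallest. In particular, $P\le P_1$. Now let $l\ge2$, and note that $x_{2j}=2|\sin jl\phi|$. Either one of $l,2l,\ldots,kl$ lies in $[m/3,2m/3]$, or else $2k\le kl<m/3$. Considering the largest factor of $Q$, we obtain
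$$
\frac Q{Q_1}\ge\frac{\sin\min(2k\phi,\pi/3)}{\sin k\phi}.
$$
If $k\le m/6$, the left-hand side of \eqref{eq:gain} is therefore at least $9\cos(5\pi/12)>1$.

If $k>m/6$, then $k\ge2$, and $(Q/Q_1)^4\ge9/4$ because $k\phi<\pi/4$. By the inequality of arithmetic and geometric means,
$$
P^{2/k}\le2-\frac{\sin4k\theta}{k\sin2\theta}\le2+\frac1{\sqrt2}.
$$
Indeed, for $l=2$ the subtracted fraction is positive, and for $l\ge3$ we have $k|\sin2\theta|\ge k\sin(\pi/(2k))\ge\sqrt2$. On the other hand, $\cos^2x\ge2^{-(4x/\pi)^2}$ on $[0,\pi/4]$, and so
$$
P_1^2=\prod_{j=1}^k4\cos^2\frac{(2j-1)\phi}2\ge\prod_{j=1}^k2^{2-(2j-1)^2/(4k^2)}\ge2^{5k/3}.
$$
Since $2^{10/3}/(2+1/\sqrt2)^2>11/8$, we get $(P_1/P)^4>(11/8)^k$. The cosine in \eqref{eq:gain} is at least $\sin(\pi/(4k+3))\ge3/(4k+3)$. Hence the left-hand side of \eqref{eq:gain} exceeds $\frac{27}4(11/8)^k/(4k+3)$. This is greater than $1$ at $k=2$ and increases for $k\ge2$.
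\end{proof}

\begin{lem}\label{lem:even}
Let $m$ be even and let $\xi=e^{\pi\ii/m}$. If $1\le u\le m/2$, then $\sigma_u(\xi)/\ii>0$. If moreover $u^*\le m/2$, then $\sigma_{u^*}(\xi)/\ii<\sigma_u(\xi^n)/\ii$.
\end{lem}
\begin{proof}
Let $v=e^{\ii\theta}$ with $0<(2u-1)\theta<\pi$, and put $C(z)=\prod_{j=1}^{2u-1}(1-z/\{j\}^2)^{(-1)^j}$. For generic $\theta$, the form $\sigma_u(v,z)C(z)\,dz/z$ has only simple poles. They lie at $0$ and at the points $\{j\}^2$ with odd $j<2u$, where $\sigma_u(v,z)=\{j\}$ by Lemma \ref{lem:term}. The residues sum to zero. On putting $z=4x^2$, we find that $\sigma_u(v)$ is $-4$ times the sum of the residues of $C(4x^2)$ in the upper half-plane. Therefore
\begin{equation}
\sigma_u(e^{\ii\theta})=\frac{2\ii}\pi\int_{-\infty}^\infty\prod_{j=1}^{2u-1}\Bigl(1+\frac{x^2}{\sin^2j\theta}\Bigr)^{(-1)^j}dx . \label{eq:int}
\end{equation}
By continuity this holds for all $\theta$ in the range, and the first assertion follows.

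For the second assertion, let $\theta=\pi/m$ and $x=\sinh\eta\ne0$. Comparing the integrands in \eqref{eq:int}, we see that it is enough to prove
\begin{equation}
\sum_{0<j<2u^*,\ n\nmid j}(-1)^j\log\Bigl(1+\frac{\sinh^2\eta}{\sin^2j\theta}\Bigr)<0. \label{eq:neg}
\end{equation}
For $0<y<\pi$, the product formula for the sine gives
\begin{align*}
\log\Bigl(1+\frac{\sinh^2\eta}{\sin^2y}\Bigr)&=\sum_{k\in\mathbb Z}\log\Bigl(1+\frac{\eta^2}{(y+k\pi)^2}\Bigr)\\
&=\int_0^\infty\bigl(e^{-yt}+e^{-(\pi-y)t}\bigr)\frac{2(1-\cos\eta t)}{t(1-e^{-\pi t})}\,dt.
\end{align*}
Put $\lambda=e^{-\theta t}\in(0,1)$ and $J=2u^*+1-d$, so that $n\mid J$. Then
$$
\sum_{\substack{0<j<2u^*\\ n\nmid j}}(-1)^j(\lambda^j+\lambda^{m-j})
=\bigl(1-(-\lambda)^J\bigr)\bigl(1+(-1)^J\lambda^{m-J}\bigr)\Bigl(\frac1{1+\lambda}-\frac1{1+\lambda^n}\Bigr).
$$
This is negative, because $J\le m$, with strict inequality for odd $J$. Hence \eqref{eq:neg} holds.
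\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:exact}}]
By \eqref{eq:star}, the factors of $\Omega_M(q)$ are the $\Phi_m(q)$ with $m>1$, $m\in I(M^*)$ and $m'\in I(M)$. The exponent is $3$ if $n\mid m$, and $1$ otherwise. For these $m$, both terms of \eqref{eq:D} vanish at the primitive $m$-th roots of unity by Theorem \ref{thm:exp}. The cubes come from the case $s=0$ of Theorem \ref{thm:all}. This proves the congruence.

Now let $\kappa=1$. We examine the order in $h$ of \eqref{eq:D} at $v=\xi e^{h/2}$. For odd $m$, we take for $\xi$ a primitive $m$-th root of unity.

\smallskip
\emph{Case 1: $m\in I(M^*)$ and $m'\in I(M)$.} Put $L_1=\lceil M^*/m\rceil$ and $L=\lceil M/m'\rceil$. If $n\mid m$, then $L_1=L$, and Theorem \ref{thm:exp} gives
$$
\{1\}D_M(q)=\frac{m^5(1-n^{-2})}{24}\beta_Lh^3+O(h^4).
$$
The order is exactly $3$. If $n\nmid m$, the coefficient of $h$ is $mS_{L_1}(1)-nm'S_L(1)$. The $2$-adic valuation of $a_k$ is strictly decreasing in $k$, and hence that of $S_L(1)$ is strictly decreasing in $L$. The coefficient could thus vanish only if $L_1=L$ and $m=nm'$, which is excluded. So the order is exactly $1$. For $m=1$ this zero is that of $\{1\}$, and $D_M(1)\ne0$.

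\smallskip
\emph{Case 2: all other odd $m$.} Cancelling complete periods of factors gives $\tau_{ml+i}(\xi)=a_l^4\tau_i(\xi)$ for $0\le i<m$. Since $\sigma_{ml}(\xi)=0$, we have
$$
\sigma_{ml+u}(\xi)=a_l^4\sigma_u(\xi)\ne0\qquad\text{for }1\le u\le(m-1)/2
$$
by Lemma \ref{lem:max}. So if exactly one of the two conditions of Case 1 holds, exactly one term of \eqref{eq:D} vanishes at $\xi$.

Suppose that neither holds and that $\Phi_m(q)$ divides $D_M(q)$. Then $m'>1$, and we can write $M^*=ml_1+u_1$ and $M=m'l+u$ with $1\le u_1<m/2$ and $1\le u<m'/2$. For every primitive $m$-th root of unity $\xi$,
\begin{equation}
a_{l_1}^4|\sigma_{u_1}(\xi)|=a_l^4|\sigma_u(\xi^n)|. \label{eq:conj}
\end{equation}
By Lemma \ref{lem:max}, the left-hand side is maximal at exactly two roots $\xi_0^{\pm1}$. The right-hand side is maximal at exactly $2\varphi(m)/\varphi(m')$ roots, where $\varphi$ is Euler's function. As $m$ is odd, this forces $m'=m$. The same lemma now gives $\xi_0^n=\xi_0^{\pm1}$, so $n\equiv\pm1\pmod m$. If $n\equiv-1$, then $M^*\equiv d-1-u\pmod m$, contrary to $m\notin I(M^*)$. If $n\equiv1$, then $u_1=u$, and \eqref{eq:conj} gives $l_1=l$. This contradicts $M^*>M$.

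\smallskip
\emph{Case 3: $m=2\mu$ is even.} Whenever $\xi^2$ has order $m$, we have $\prod_{j=1}^\mu|\{2j-1\}|=2$ and $\prod_{j=1}^{\mu-1}|\{2j\}|=\mu$ at $v=\xi$. Hence, for $1\le u\le\mu$,
\begin{equation}
\sigma_{\mu l+u}(\xi e^{h/2})=\frac{\sigma_u(\xi)+O(h)}{l!^4(\mu^2h)^{4l}}. \label{eq:pole}
\end{equation}
Take $\xi=e^{\pi\ii/m}$ and $\mu'=m'/2$. Write $M^*=\mu l_1+u_1$ and $M=\mu'l+u$ with $1\le u_1\le\mu$ and $1\le u\le\mu'$. From $M^*-1\ge n(M-1)$ we get $l_1\ge ln/\gcd(m,n)$.

If $l_1>l$, then \eqref{eq:D} has a pole, by \eqref{eq:pole} and Lemma \ref{lem:even}. If $l_1=l$, then $l=0$ or $n\mid m$, and in both cases $u_1=u^*$. The coefficient of $h^{-4l}$ in \eqref{eq:D} is then a nonzero multiple of $\sigma_{u^*}(\xi)-n^{4l}\sigma_u(\xi^n)$. This does not vanish, by Lemma \ref{lem:even}. So $\Phi_m(q)$ does not divide the reduced numerator of $D_M(q)$.
\end{proof}

\section{Proof of Theorem \ref{thm:padic}}
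Write $\mathcal O=\mathbb Z_p\langle X\rangle$. A prime on a sum or product means that multiples of $p$ are omitted.

\begin{lem}\label{lem:power}
Let $k\ge1$ and $\epsilon\in\{0,1\}$. For positive integers $X$ of a fixed parity, the sum of $j^{-2k}$ over $0<j<pX$ with $p\nmid j$ and $j\equiv\epsilon\pmod 2$ is given by an element of $X\mathcal O$. For $k=1$, this element lies in $pX\mathbb Z_p+p^2\mathcal O$.
\end{lem}
\begin{proof}
The sum is $\frac12\sum_{i,l}(i+pl)^{-2k}$. Here $i$ runs over the integers of one parity with $0<|i|<p$, and $l=1-X,3-X,\ldots,X-1$. Expand in powers of $pl$. The sum $\sum_ll^\nu$ equals $X$ for $\nu=0$, and $0$ for $\nu=1$. In general it is an integer-valued polynomial in $X$ of degree at most $\nu+1$ that vanishes at $0$. For $\nu\ge2$, the numbers $p^\nu/(\nu+1)!$ lie in $p^2\mathbb Z_p$ and tend to $0$. It remains to note that $\sum_ii^{-2}\equiv0\pmod p$.
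\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:padic}}]
Put $T=pt$ and $Z=pX$. We have $N=X+d-2$ and $2L^*-1=Z+d-2$. Let $Y=g_{L^*}(0)/g_L(0)$ and $\Psi(y)=f_{L^*}(py)/Y$. By telescoping,
$$
\Psi(t+\kappa)-\Psi(t-\kappa)=g_L(t)\,\Pi\,R,
$$
where
$$
\Pi=\frac{g_{L^*}(pt)}{Yg_L(t)},\qquad R=\sum_{|i|\le(p-1)/2}\frac{g_{L^*}(T+2\kappa i)}{g_{L^*}(T)}.
$$
Let $v\to1$ in \eqref{eq:ratio}, with $J=Z+d-2$, $x=T+2\kappa i$ and $0\le i\le(p-3)/2$. In each of our three cases, the denominators are units of $\mathbb Z_p[[T,Z]]$, and the ratio reduces to $x^2/(x+2\kappa)^2$ at $Z=0$. So $R$ is an element of $\mathbb Z_p[[T^2,Z]]$ that does not depend on $L$, and
\begin{equation}
R|_{Z=0}=1+\sum_{0<|i|\le(p-1)/2}\frac{T^2}{(T+2\kappa i)^2}. \label{eq:R0}
\end{equation}
The coefficient of $T^2$ in \eqref{eq:R0} is divisible by $p$. For $\kappa=1$ and $\kappa=2$ respectively,
$$
\Pi=\sideset{}{'}\prod_{0<j<pX}\Bigl(1-\frac{T^2}{j^2}\Bigr)^{(-1)^j},\qquad
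\Pi=\sideset{}{'}\prod_{\substack{0<j<pX\\ j\ \mathrm{odd}}}\frac{1-T^2/j^2}{1-T^2/(4j^2)}.
$$
By Lemma \ref{lem:power}, the coefficient of $T^{2k}$ in $\log\Pi$ lies in $X\mathcal O/k$. Hence, for $k\ge1$, the coefficient of $T^{2k}$ in $\Pi$ lies in $X\mathcal O/k!$.

Write $\Pi R=\sum_jW_jt^{2j}$. The above facts and Lemma \ref{lem:power} give
$$
W_0\in1+p\mathcal O,\qquad W_1\in p^3(\mathbb Z_p+\mathbb Z_pX)+p^4\mathcal O,\qquad
\frac{W_j}{(2j-1)!!}\in\frac{p^{2j}}{(2j)!}\mathcal O.
$$
For $j\ge2$, the numbers $p^{2j}/(2j)!$ lie in $p^4\mathbb Z_p$ and tend to $0$. Thus Lemma \ref{lem:solve} applies with $\mathbb K=\mathbb Q_p$. Its series $H$ and $\gamma$ converge with coefficients in $\mathcal O$, and $\gamma\in1+p\mathcal O$. By Lemma \ref{lem:term}, $\gamma=\Psi(1)=\chi(p)/Y$. The residue of $\Psi$ at $0$ is $S_{L^*}(1)/(pY)$, and therefore
\begin{equation}
S_{L^*}(1)-\chi(p)\,p\,S_L(1)=\chi(p)\,p^4\beta_L\,\Theta(X),\qquad \Theta=\frac{H(0)}{p^3\gamma}\in\mathbb Z_p+\mathbb Z_pX+p\mathcal O. \label{eq:Theta}
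\end{equation}

The relation $\mathcal LH=\Pi R-\gamma$ holds identically in $X$ by \eqref{eq:Hj}, so we may put $X=0$ in it. Then $\Pi=1$ and $A(t)=t^2(t+\kappa)/(2\kappa)$. Taking $t=0$ shows that $\gamma=1$, and \eqref{eq:R0} yields
$$
\frac{(t+\kappa)H(t+\kappa)-(t-\kappa)H(t-\kappa)}{2\kappa}=\sum_{0<|i|\le(p-1)/2}\frac{p^2}{(pt+2\kappa i)^2}.
$$
Summing over $t=\kappa,3\kappa,\ldots,(2K-1)\kappa$, we get
$$
K\,H(2\kappa K)=\frac{p^2}{\kappa^2}\Biggl(\ \sideset{}{'}\sum_{0<j<2pK}\frac1{j^2}-\frac14\sideset{}{'}\sum_{0<j<pK}\frac1{j^2}\Biggr).
$$
Divide by $K$ and let $K\to0$ in $\mathbb Z_p$. By \eqref{eq:zeta}, we obtain $\Theta(0)=7\zeta_p(3)/(2\kappa^2)$.

Finally, take $L=1$, so that $X=3-d$ is a $p$-adic unit. By \eqref{eq:bern}, the congruence for $S_p(1)$ stated after it, and \eqref{eq:zeta}, we have $\Theta(3-d)\equiv\Theta(0)\pmod p$. In view of \eqref{eq:Theta}, the coefficient of $X$ in $\Theta$ is then divisible by $p$. Hence $\Theta(X)-\Theta(0)\in pX\mathcal O$, which is \eqref{eq:padic}.
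\end{proof}

\section{Concluding remarks}
For $\kappa=2$ we have not proved that $\Omega_M(q)$ contains every cyclotomic factor of $D_M(q)$, since we lack analogues of Lemmas \ref{lem:max} and \ref{lem:even}. The argument of Case 1 does carry over in part. It shows that every exponent $1$ in $\Omega_M(q)$ is exact, and that the exponent $3$ of $\Phi_{nm}(q)$ is exact when $d=2$ and $m\mid2M-1$. We also make no claim that the exponents in Theorem \ref{thm:all} are optimal for $s\ge1$.

Formulas \eqref{eq:explicit} and \eqref{eq:Theta} allow any coefficient of the expansions to be computed. It would be interesting to express the coefficients of $\Gamma$ through $p$-adic multiple zeta values.

\end{document}
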